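\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amsfonts,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\heat}{(\partial_t-\Delta)}

\title{The entropy gap theorem for ancient solutions to the Ricci flow,
by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a direct proof of Y.~Zhang's theorem that an ancient solution to the
Ricci flow with asymptotic entropy close to zero is Euclidean space. One
integration by parts bounds the full curvature tensor by the integrand of
Perelman's monotonicity formula. This replaces the noncollapsing, compactness
and rigidity theorems on which earlier proofs rest, and it makes the size of
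the gap computable. We also include a short proof that finite asymptotic
entropy implies noncollapsing on all scales.

\tableofcontents

\section{Introduction}

Let $(M^n,g(t))_{t\in(-\infty,0]}$ be a complete, connected \textit{ancient}
solution to the Ricci flow
\[
\frac{\partial}{\partial t}g=-2Ric.
\]
Perelman's entropy \cite{Per} of the conjugate heat kernel based at $(x,t)$
starts from zero and decreases backward in time. Its limit $\bar W(x,t)$ is the
\textit{asymptotic entropy}; the definitions are recalled in section 2. It
vanishes on the \textit{Gaussian shrinker}, the static flow on Euclidean
$\mathbb R^n$. Zhang \cite{Zh} showed that the value zero is isolated, in
analogy with the gap theorems of Anderson \cite{An} for the volume ratio and of
Yokota \cite{Yo} for the reduced volume.

We keep the standing convention of \cite{Zh} that flows have \textit{bounded
geometry on compact time intervals}: on each such interval $|Rm|$ is bounded
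and the volumes of unit balls have a positive lower bound. The constants in the
theorems do not depend on these bounds.

\begin{theorem}\label{thm:gap}
For each $n$ there is a computable $\varepsilon=\varepsilon(n)>0$ with the
following property. If $(M^n,g(t))_{t\in(-\infty,0]}$ is a complete ancient
solution with bounded geometry on compact time intervals, and
$\bar W(x_0,t_0)\geq-\varepsilon$ at one point $(x_0,t_0)$, then $(M,g(t))$ is
the Gaussian shrinker.
\end{theorem}

This contains the main result \cite[Theorem 1.1]{Zh}. There the flow is assumed
noncollapsed with uniformly bounded curvature, which implies bounded geometry.

For the second result, write $B_t(x,r)$ for a $g(t)$-ball. A flow is
\textit{$\kappa$-noncollapsed on all scales} if
$\Vol_{g(t)}B_t(x,r)\geq\kappa r^n$ whenever $|Rm|\leq r^{-2}$ on
$B_t(x,r)\times[t-r^2,t]$. The next statement contains \cite[Theorem 1.2]{Zh},
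where the curvature operator is also assumed nonnegative.

\begin{theorem}\label{thm:nc}
If $(M^n,g(t))_{t\in(-\infty,0]}$ is a complete ancient solution with bounded
geometry on compact time intervals, and $\bar W(x_0,t_0)\geq-\beta>-\infty$,
then $(M,g(t))_{t\in(-\infty,t_0]}$ is $\kappa$-noncollapsed on all scales,
with $\kappa=c(n)e^{-\beta}>0$.
\end{theorem}

The gap theorem is proved in two steps. First the entropy bound is moved from
$(x_0,t_0)$ to a point of almost maximal curvature. Then one shows that the
entropy cannot be close to zero at such a point. The shortest earlier route
known to us is through Bamler's work \cite{Bam}, which also removes the extra
hypotheses of \cite{Zh}. The first step follows from his estimates for the Nash
entropy \cite[Theorem 5.9]{Bam}, carried over to noncompact ancient solutions
by Ma and Zhang \cite[\S4]{MZ}. The second is the $\varepsilon$-regularity
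theorem of Hein and Naber \cite{HN}, in the form \cite[Theorem 10.2]{Bam}.

In \cite{HN}, \cite{Zh} and \cite{Bam}, the second step starts from a sequence
of counterexamples. One proves a noncollapsing theorem, deduces an injectivity
radius bound, applies Hamilton's compactness theorem \cite{Ham}, passes the
conjugate heat kernels to the limit, and proves that the limit soliton is flat.
Compactness remains the method in recent work on related gaps; see \cite{HP}.

Our contribution is to replace these five ingredients by Lemma
\ref{lem:static}, an inequality on a single Riemannian manifold. It is proved
by adding the divergences of two explicit vector fields. Weighted integration
by parts with the tensor $R_{ijkl}\nabla_lf$ is familiar on exact shrinking
solitons, for instance from Munteanu--Sesum \cite{MS} and Munteanu--Wang
\cite{MW}. We use it when the soliton equation holds only up to an error in
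$L^2$, at a scale much smaller than the curvature scale.

The first step is not new, but we prove it in full. We follow Bamler's
computation, and obtain its two inputs from the classical interpolation
argument for the local Poincar\'e inequality and its reverse
\cite[Theorem 4.7.2]{BGL}. Thus neither a logarithmic Sobolev inequality nor
Bamler's sharp gradient estimate is needed. The proof of Theorem \ref{thm:nc}
follows the idea of \cite[\S6]{Bam}, and is not used for Theorem \ref{thm:gap}.

Section 2 lists the standard facts that we quote. Section 3 bounds the
curvature by the entropy, section 4 changes the base point, and section 5
deduces the two theorems.

\section{Preliminaries}

From now on every flow is ancient, complete and connected, with bounded
geometry on compact time intervals. For $T<t\leq0$ and $\tau=t-T$, let
\[
H=H_{(z,T)}(x,t)=(4\pi\tau)^{-\frac n2}e^{-f}
\]
be the heat kernel. It is smooth and positive, and solves $\heat H=0$ in
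$(x,t)$ with a pole at $(z,T)$. The measure
$d\nu^T_{(x,t)}(z)=H\,dg_T(z)$ has mass one, and we put
$\nu^t_{(x,t)}=\delta_x$. We regard $f$ as a function of $z$ on $(M,g(T))$. The
\textit{pointed entropy} and the \textit{pointed Nash entropy} are
\[
W_{(x,t)}(T)=\int_M\big[\tau(|\nabla f|^2+R)+f-n\big]\,d\nu^T_{(x,t)},
\qquad
N_{(x,t)}(T)=\int_Mf\,d\nu^T_{(x,t)}-\frac n2 .
\]
Both are invariant under parabolic rescaling. Their limits as $T\to-\infty$ are
denoted by $\bar W(x,t)$ and $\bar N(x,t)$.

\medskip\noindent\textbf{Curvature.}
An ancient solution has $R\geq0$ \cite{Chen}. If $|Rm|\leq1$ on
$M\times[t-1,t]$, then $|\nabla^kRm|\leq C(n,k)$ at time $t$, by Shi's
estimates \cite{Shi}. The evolution equation of the curvature gives
\begin{equation}\label{eq:Rm}
\heat|Rm|^2\leq C(n)|Rm|^3 .
\end{equation}

\medskip\noindent\textbf{Perelman's formula}
(\cite[\S3]{Per}; see \cite[\S2.2]{HN} for this form and \cite{CTY} for the
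noncompact theory). Fix $(x,t)$, and let
$S_\tau=Ric+\nabla^2f-\frac{g}{2\tau}$ on the time slice $t-\tau$. Then
\begin{equation}\label{eq:Per}
W_{(x,t)}(T)=-\int_0^{t-T}2\tau\int_M|S_\tau|^2\,d\nu^{t-\tau}_{(x,t)}\,d\tau,
\qquad
N_{(x,t)}(T)=\frac1{t-T}\int_T^tW_{(x,t)}(s)\,ds .
\end{equation}
Hence $W$ and $N$ are nondecreasing in $T$, and $W\leq N\leq0$. Since $R\geq0$,
the inequality $W\leq N$ implies
\begin{equation}\label{eq:energy}
\int_M|\nabla f|^2\,d\nu^T_{(x,t)}\leq\frac n{2(t-T)} .
\end{equation}

\medskip\noindent\textbf{The maximum principle} (\cite[Chapter 12]{RF2}).
If $\phi$ is bounded and continuous, then
$(x,t)\mapsto\int\phi\,d\nu^T_{(x,t)}$ is the bounded solution of the heat
equation with value $\phi$ at time $T$. If $\phi\in C_0^\infty(M)$, it is
smooth with bounded gradient on $M\times[T,0]$. By comparison with such a
solution, a bounded $C^{2,1}$ function with $\heat u\leq c$ on $M\times[T,t]$,
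where $c$ is a constant, satisfies
\begin{equation}\label{eq:MP}
u(x,t)\leq\int_Mu(\cdot,T)\,d\nu^T_{(x,t)}+c\,(t-T).
\end{equation}

\medskip\noindent\textbf{Behavior at spatial infinity.}
This paragraph serves only to justify our computations when $M$ is noncompact.
Fix $T<t_1<0$ and let $d=dist_T(x,z)$. There is a constant $C$, depending on
the flow, $T$ and $t_1$, such that
\[
C^{-1}e^{-Cd^2}\leq H_{(z,T)}(x,t)\leq Ce^{-d^2/C}
\qquad\text{for all }x,z\in M,\ t\in[t_1,0];
\]
see \cite[\S5]{CTY} or \cite[Chapter 26]{RF3}. Interior parabolic estimates
give upper bounds of the same form for $|\nabla_xH|$ and $|\nabla^2_xH|$. One
for $|\nabla_xH|^2/H$ follows, since Taylor's formula gives
$h'(0)^2\leq3h(0)\sup_{[-1,1]}(h+|h''|)$ for a positive function $h$ on
$[-1,1]$. Volumes of balls grow at most exponentially. Therefore
$f\in L^2(\nu^T_{(x,t)})$, and $(x,t)\mapsto N_{(x,t)}(T)$ is a bounded
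$C^{2,1}$ function on $M\times[t_1,0]$ whose derivatives may be taken under the
integral sign.

By \textit{cutoff functions} on a complete manifold we mean a sequence
$\eta_k\in C_0^\infty(M)$ with $0\leq\eta_k\leq1$ and $|\nabla\eta_k|\leq1$,
eventually equal to $1$ on each compact set.

\section{Fundamental curvature estimates}

The following lemma involves no flow. The norms $\|\cdot\|_p$ are those of
$L^p(\nu)$.

\begin{lemma}\label{lem:static}
Let $(M^n,g)$ be complete, let $0<\tau\leq1$, and let $f$ be a smooth function
such that $d\nu=(4\pi\tau)^{-\frac n2}e^{-f}dg$ has mass one. Put
$S=Ric+\nabla^2f-\frac g{2\tau}$. If $|Rm|\leq A$, $|\nabla Rm|\leq A$ and
$\|S\|_2\leq A$, then
\[
\int_M|Rm|^2\,d\nu\leq C(n,A)\big(\sqrt\tau+\|S\|_2\big).
\]
\end{lemma}

\begin{proof}
All constants, including those in $O(\cdot)$, depend only on $n$ and $A$. For a
vector field $V$ let $\dv_fV=\dv V-\langle V,\nabla f\rangle$. Then
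$\int\dv_fV\,d\nu=0$ if $V$ has compact support. Using cutoff functions, the
same holds whenever $|V|$ and $\dv_fV$ belong to $L^1(\nu)$.

We first note that
\begin{equation}\label{eq:L4}
\|\nabla^2f\|_2\leq\frac C\tau,\qquad \|\nabla f\|_4^2\leq\frac C\tau .
\end{equation}
The first bound comes from $\nabla^2f=\frac g{2\tau}+S-Ric$. For the second,
let $a=\|\eta_k\nabla f\|_4$. Then
\[
a^4=\int_M\dv\big(\eta_k^4|\nabla f|^2\nabla f\big)\,d\nu
\leq Ca^2\|\nabla^2f\|_2+4a^3 .
\]
So $a^2\leq C/\tau$, and we let $k\to\infty$.

Choose the sign of the curvature tensor so that the Ricci identity reads
\[
P_{ijk}:=R_{ijkl}\nabla_lf=\nabla_i\nabla_j\nabla_kf-\nabla_j\nabla_i\nabla_kf .
\]
Since $P$ is antisymmetric in $i,j$ and $|P|\leq A|\nabla f|$,
\begin{equation}\label{eq:P}
|P|^2=2P_{ijk}\nabla_i\nabla_j\nabla_kf
=2P_{ijk}\nabla_i(S_{jk}-R_{jk})
=2P_{ijk}\nabla_iS_{jk}+O(|\nabla f|).
\end{equation}
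Consider the vector fields
\[
X_l=R_{ijkl}P_{ijk},\qquad Y_i=2P_{ijk}S_{jk}.
\]
Using $\nabla^2f=\frac g{2\tau}+S-Ric$ for $X$, and (\ref{eq:P}) for $Y$, we
find
\begin{align*}
\dv_fX&=R_{ijkl}R_{ijkm}\nabla_l\nabla_mf
        +\nabla_l(R_{ijkl}R_{ijkm})\nabla_mf-|P|^2\\
      &=\frac{|Rm|^2}{2\tau}-|P|^2+O\big(1+|S|+|\nabla f|\big),\\[1ex]
\dv_fY&=2P_{ijk}\nabla_iS_{jk}
        +2S_{jk}\big(\nabla_iP_{ijk}-P_{ijk}\nabla_if\big)\\
      &=|P|^2+O(|\nabla f|)
        +O\Big(|S|\big(|\nabla f|+|\nabla^2f|+|\nabla f|^2\big)\Big).
\end{align*}
By (\ref{eq:L4}) and the Cauchy--Schwarz inequality, $|X|$, $|Y|$ and all the
terms in the two final expressions are in $L^1(\nu)$. Add the two identities
and integrate. The terms $|P|^2$ cancel, and (\ref{eq:L4}) gives
\[
\frac1{2\tau}\int_M|Rm|^2\,d\nu\leq\frac C{\sqrt\tau}+\frac C\tau\|S\|_2 .
\qedhere
\]
\end{proof}

Perelman's formula supplies a time at which both $\tau$ and $\|S_\tau\|_2$ are
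small.

\begin{proposition}\label{prop:reg}
If $|Rm|\leq1$ on $M\times[t-2,t]$ and $N_{(x,t)}(t-1)\geq-\varepsilon$, where
$0<\varepsilon\leq1$, then
\[
|Rm|^2(x,t)\leq C_n\,\varepsilon^{1/6}.
\]
\end{proposition}

\begin{proof}
As $W$ is nonpositive and nondecreasing, (\ref{eq:Per}) gives
$-\varepsilon\leq N_{(x,t)}(t-1)\leq\frac12W_{(x,t)}(t-\frac12)$. Hence, with
$\delta=\frac12\varepsilon^{1/3}$,
\[
\int_0^\delta2\tau\,\|S_\tau\|_2^2\,d\tau\leq2\varepsilon,
\]
where the norm is taken with respect to $\nu^{t-\tau}_{(x,t)}$. So some
$\tau\in(0,\delta)$ has
$\|S_\tau\|_2^2\leq2\varepsilon/\delta^2=8\varepsilon^{1/3}$. By Shi's
estimate, Lemma \ref{lem:static} applies to $g(t-\tau)$ with $A=A(n)$.
Combining it with (\ref{eq:Rm}) and (\ref{eq:MP}), we obtain
\[
|Rm|^2(x,t)\leq\int_M|Rm|^2\,d\nu^{t-\tau}_{(x,t)}+C\tau
\leq C\big(\sqrt\tau+\|S_\tau\|_2\big)\leq C_n\,\varepsilon^{1/6}.
\qedhere
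\]
\end{proof}

\textbf{Remark.} The constant $C_n$ comes only from tensor contractions and
from Shi's estimate for $\nabla Rm$, so it can be computed from $n$. We have
not tried to optimize it or the exponent.

\section{Estimates for the Nash entropy at different base points}

The results of this section are known. The first inequality below is the
Poincar\'e inequality of Hein and Naber \cite{HN} applied to $f$. The second is
due to Bamler \cite[Proposition 4.2]{Bam}; Chow and Koirala \cite{CK} give
other proofs of it and relate it to the reverse Poincar\'e inequality.

\begin{lemma}\label{lem:var}
Let $\tau=t-T>0$, $\nu=\nu^T_{(x,t)}$ and $\bar f=\int f\,d\nu$. For a
$g(t)$-unit vector $v\in T_xM$, let $q_v=\partial_vH/H$, where the derivative
acts on $x$. Then
\[
\int_M(f-\bar f)^2\,d\nu\leq n,\qquad\int_Mq_v^2\,d\nu\leq\frac1{2\tau}.
\]
\end{lemma}

\begin{proof}
Let $\phi\in C_0^\infty(M)$ and $w(y,s)=\int\phi\,d\nu^T_{(y,s)}$. The heat
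equation and Bochner's formula along the Ricci flow give
\[
(\partial_s-\Delta)w^2=-2|\nabla w|^2,\qquad
(\partial_s-\Delta)|\nabla w|^2=-2|\nabla^2w|^2\leq0 .
\]
Thus $w^2+2(s-T)|\nabla w|^2$ and $2(t-s)|\nabla w|^2-w^2$ are bounded
subsolutions for $s\in[T,t]$. Applying (\ref{eq:MP}) to each, we get
\begin{equation}\label{eq:two}
2\tau|\nabla w|^2(x,t)\leq\int_M\phi^2\,d\nu-\Big(\int_M\phi\,d\nu\Big)^2
\leq2\tau\int_M|\nabla\phi|^2\,d\nu .
\end{equation}
For the first claim, take $\phi=\eta_kf$ in the right inequality, let
$k\to\infty$, and use (\ref{eq:energy}). For the second, note that
$\partial_vw(x,t)=\int\phi\,q_v\,d\nu$. With $\phi=\eta_kq_v$, the left
inequality gives
$2\tau\big(\int\eta_kq_v^2\,d\nu\big)^2\leq\int\eta_kq_v^2\,d\nu$.
So $\int\eta_kq_v^2\,d\nu\leq\frac1{2\tau}$, and we let $k\to\infty$.
\end{proof}

\begin{proposition}[cf.\ \cite{Zh}, \cite{Bam}, \cite{MZ}]\label{prop:base}
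For all $x,x_0\in M$ and $T<t\leq t_0\leq0$,
\[
N_{(x,t)}(T)\geq\bar N(x,t)\geq\bar N(x_0,t_0).
\]
\end{proposition}

\begin{proof}
The first inequality is the monotonicity of $N$. For the second, fix $T$ and
consider
\[
u(x,t)=N_{(x,t)}(T)=-\int_MH\log H\,dg_T-\frac n2\log(4\pi\tau)-\frac n2,
\qquad\tau=t-T .
\]
We have $\int\partial_vH\,dg_T=0$ and $\heat(-H\log H)=|\nabla_xH|^2/H$. So
Lemma \ref{lem:var} yields, for every unit vector $v$,
\[
\partial_vu=\int_M(f-\bar f)\,q_v\,d\nu\leq\sqrt{\frac n{2\tau}},
\qquad
\heat u=\int_M\frac{|\nabla_xH|^2}{H^2}\,d\nu-\frac n{2\tau}\leq0 .
\]
Now (\ref{eq:MP}) on $[t,t_0]$, followed by the gradient bound at time $t$,
gives
\[
N_{(x_0,t_0)}(T)\leq\int_Mu(\cdot,t)\,d\nu^t_{(x_0,t_0)}
\leq N_{(x,t)}(T)
+\sqrt{\frac n{2(t-T)}}\int_Mdist_t(x,\cdot)\,d\nu^t_{(x_0,t_0)} .
\]
The last integral is finite and does not depend on $T$. Let $T\to-\infty$.
\end{proof}

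\section{Proofs of the gap theorem and of noncollapsing}

Since $\bar N\geq\bar W$, Theorems \ref{thm:gap} and \ref{thm:nc} follow from
the two propositions below. The constant $C_n$ is that of Proposition
\ref{prop:reg}.

\begin{proposition}
Let $\varepsilon=\min\{\frac12,(32C_n)^{-6}\}$. If
$\bar N(x_0,t_0)\geq-\varepsilon$, then $(M,g(t))$ is the Gaussian shrinker.
\end{proposition}

\begin{proof}
We first show that the flow is flat. Suppose that $Rm\neq0$ somewhere in
$M\times(-\infty,t_0]$. For $T$ sufficiently negative, the finite number
\[
Q=\sup_{(y,s)\in M\times[T,t_0]}(s-T)\,|Rm|(y,s)
\]
is at least $2$. Choose $(x,t)\in M\times(T,t_0]$ with
$(t-T)|Rm|(x,t)\geq Q/2$, and rescale the flow so that $t-T=2Q$; this does not
change $Q$. Then $|Rm|(x,t)\geq\frac14$. For $s\in[t-2,t]$ we have $s-T\geq Q$,
so $|Rm|\leq1$ on $M\times[t-2,t]$. Proposition \ref{prop:base} gives
$N_{(x,t)}(t-1)\geq-\varepsilon$, and Proposition \ref{prop:reg} gives
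\[
\tfrac1{16}\leq|Rm|^2(x,t)\leq C_n\varepsilon^{1/6}\leq\tfrac1{32},
\]
which is absurd. So $Rm=0$ for $t\leq t_0$. On $[t_0,0]$ the curvature is
bounded, so by (\ref{eq:Rm}) the function $e^{-Kt}|Rm|^2$ is a subsolution for
some $K$. It vanishes by (\ref{eq:MP}). Hence the flow is static, and $M$ is a
quotient of Euclidean $\mathbb R^n$ by a group of deck transformations.

It remains to see that the covering $\mathbb R^n\to M$ is trivial. Let $0$ lie
over $x_0$, and suppose that $p\neq0$ does too. Put
$G_p(y)=(4\pi\tau)^{-\frac n2}e^{-|y-p|^2/4\tau}$. The measure
$\nu^{t_0-\tau}_{(x_0,t_0)}$ is the image of $G_0\,dy$. Its density lifts to the
sum of the Gaussians centered at the points over $x_0$, which is at least
$G_0+G_p\geq2\sqrt{G_0G_p}$. Therefore
\[
N_{(x_0,t_0)}(t_0-\tau)
\leq\int_{\mathbb R^n}\Big(\frac{|y|^2+|y-p|^2}{8\tau}-\log2\Big)G_0\,dy-\frac n2
=\frac{|p|^2}{8\tau}-\log2 .
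\]
Letting $\tau\to\infty$ gives $\bar N(x_0,t_0)\leq-\log2<-\varepsilon$, a
contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:gap}. For Theorem \ref{thm:nc} we
quote one more standard fact, \cite[Lemma 8.3(a)]{Per}: if $Ric\leq(n-1)g$ on
$B_s(x,\rho)$ at time $s$, then outside this ball
\begin{equation}\label{eq:dist}
(\partial_s-\Delta)\,dist_s(x,\cdot)\geq-(n-1)\big(\tfrac23\rho+\rho^{-1}\big)
\end{equation}
in the barrier sense.

\begin{proposition}
If $\bar N(x_0,t_0)\geq-\beta$, then $(M,g(t))_{t\in(-\infty,t_0]}$ is
$c(n)e^{-\beta}$-noncollapsed on all scales.
\end{proposition}

\begin{proof}
By rescaling, it suffices to consider a unit ball $B=B_t(x,1)$ with $t\leq t_0$
and $|Rm|\leq1$ on $B\times[t-1,t]$. For $s\in[t-1,t]$ we have
$e^{-2n}g(t)\leq g(s)\leq e^{2n}g(t)$ on $B$. So $B_s(x,4\rho)\subset B$, where
$\rho=e^{-n}/4$.

Fix a smooth nonincreasing function $\psi$ equal to $1$ on $[0,2\rho]$ and to
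$0$ on $[3\rho,\infty)$. By (\ref{eq:dist}), the function
$\chi(y,s)=\psi(dist_s(x,y))$ satisfies $(\partial_s-\Delta)\chi\leq C_1$ in
the barrier sense, for some $C_1=C_1(n)\geq1$. The comparison (\ref{eq:MP})
holds for compactly supported barrier subsolutions as well. With
$\tau=1/(2C_1)$ and $\nu=\nu^{t-\tau}_{(x,t)}$, it gives
\[
1=\chi(x,t)\leq\nu(B)+\tfrac12 .
\]
By Proposition \ref{prop:base}, $\bar f=N_{(x,t)}(t-\tau)+\frac n2\geq-\beta$.
By Lemma \ref{lem:var} and Chebyshev's inequality, the set
$\{f<-\beta-2\sqrt n\}$ has $\nu$-measure at most $\frac14$. Hence
\[
\tfrac14\leq\nu\big(B\cap\{f\geq-\beta-2\sqrt n\}\big)
\leq(4\pi\tau)^{-\frac n2}e^{\beta+2\sqrt n}\Vol_{g(t-\tau)}B
\leq C(n)\,e^{\beta}\Vol_{g(t)}B .
\qedhere
\]
\end{proof}

\end{document}
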